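# Grassmannian codes with d² subspaces and the rigidity of paired difference sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fickus, Iverson, Jasper and King used paired difference sets to construct optimal packings of $d^2$ subspaces of dimension $(d^2-1)/3$ in dimension $d(d\pm1)/2$, for $d$ a power of 2. We construct complex packings with these parameters for every $d\ge2$ for which they are integers. They belong to a family indexed by Young diagrams, which is real when $d$ is a power of 2. We also prove that a nontrivial pair of difference sets must have the known parameters if its two frames are real, or if its two sizes sum to the group order. This excludes all twelve cases left open by those authors. Finally, we construct doubly exponentially many pairs in every abelian group of order $4^M$ and exponent at most 4.

## 1. Introduction

An *equichordal tight fusion frame* $\mathrm{ECTFF}(D,N,R)$ consists of $N$ orthogonal projections $P_i$ of rank $R$ on $\mathbb C^D$ such that $\sum_iP_i$ is scalar and $\operatorname{Tr}(P_iP_j)$ is constant for $i\ne j$. It is *real* if the $P_i$ can be taken real. Its subspaces meet the simplex bound [5], so they form an optimal Grassmannian code.

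Let $G$ be an abelian group of order $N$. A $D$-subset $\mathcal D$ is a *difference set* if every nonzero element is a difference of two of its members in the same number $\lambda$ of ways. Its *order* is $n=D-\lambda=D(N-D)/(N-1)$. Equivalently, $\chi(\mathcal D)=\sum_{x\in\mathcal D}\chi(x)$ has modulus $\sqrt n$ for every character $\chi\ne1$.

Difference sets $\mathcal D\subseteq G$ and $\mathcal E\subseteq\hat G$, of sizes $D$ and $E$, are *paired* if $\Phi=(\chi(x))_{x\in\mathcal D,\chi\in\mathcal E}$ satisfies $\Phi\Phi^*\Phi=A\Phi$ for some $A>0$. This relation is symmetric and is preserved by translating either set. The pair is *nontrivial* if $1<D,E<N$.

### Previous results

Fickus, Iverson, Jasper and King [7, Theorems 3.3 and 3.6] showed that a nontrivial pair satisfies
$$A=N-\frac{(N-D)(N-E)}{N-1},\qquad D+E\le N,\tag{1}$$
and yields an $\mathrm{ECTFF}(D,N,R)$ and an $\mathrm{ECTFF}(E,N,R)$ with $R=DE/A$. Their main theorem [7, Theorem 4.5] pairs a quadric in $\mathbb Z_2^{2M}$ with its complement. For $d=2^M$ this gives a real
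$$\mathrm{ECTFF}\Bigl(\tfrac{d(d\pm1)}2,\ d^2,\ \tfrac{d^2-1}3\Bigr).\tag{2}$$

The only other nontrivial example recorded in [7] is an unexplained numerical one in $\mathbb Z_4^2$, from [9]. That paper reports finding none in $\mathbb Z_4\times\mathbb Z_2^2$. Section 5 of [7] asks whether $D+E=N$ always holds, and whether every nontrivial pair has the parameters of the quadric examples. It leaves twelve parameter sets with $N\le1024$ open.

I know of no later progress on these questions, and of no extension of the family (2), although individual small cases can be obtained by other methods. The later difference-family and filter-bank constructions [8, 3] require $R\mid D$. For $d>8$ this fails both for (2) and for its orthogonal complements.

### New results

Let $V_\mu$ be the irreducible representation of $U(d)$ indexed by a partition $\mu$.

**Theorem 1.** *Let $d\ge2$ and let $\mu$ be a partition of $k$, where $\gcd(k+1,d)=1$. Let $\nu$ be a partition with at most $d$ rows obtained by adding one box to $\mu$. Then there is an explicit*
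$$\mathrm{ECTFF}\bigl(\dim V_\mu,\ d^2,\ \tfrac1d\dim V_\nu\bigr),$$
*and it is real when $d$ is a power of 2. In particular, a complex ECTFF with parameters (2) exists if and only if $3\nmid d$.*

The parameters in [7] are the case $d=2^M$, $\nu=(2,1)$. For example, $d=10$ gives complex ECTFFs with parameters $(45,100,33)$ and $(55,100,33)$. For $d=2^M$, the remaining diagrams give infinitely many further real families, such as
$$\mathrm{ECTFF}\Bigl(\tbinom{d+k-1}{k},\ d^2,\ \tfrac1d\tbinom{d+k}{k+1}\Bigr)\qquad(k\ge4\text{ even}).$$
For $k=1$ one recovers the known parameters $(d,d^2,(d\pm1)/2)$ with $d$ odd; see [1].

**Theorem 2.** *For a nontrivial pair $(\mathcal D,\mathcal E)$ in any finite abelian group, the following are equivalent.*

- (a) $D+E=N$.
- (b) $\gcd(D-1,E-1,N-1)=1$.
- (c) *Each of $\mathcal D$ and $\mathcal E$ is a translate of its set of inverses.*
- (d) *$N=4^M$ and $\{D,E\}=\{2^{M-1}(2^M\pm1)\}$ for some $M\ge2$.*

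Condition (c) holds whenever the two harmonic frames $(\chi|_{\mathcal D})_{\chi\in\hat G}$ and $(x|_{\mathcal E})_{x\in G}$ are real up to phases and a unitary map (Section 4, Step 2).

Thus the two questions of [7] are equivalent, and both have a positive answer in the real case. The twelve open parameter sets all satisfy (a), and have
$$N=45,\ 96,\ 175,\ 351,\ 400,\ 441,\ 640,\ 676,\ 784,\ 891,\ 925,\ 931.$$
Hence none of them occurs. Theorem 2 also shows that paired difference sets yield (2) only when $d$ is a power of 2. I do not exclude pairs that fail all of (a)–(d).

**Theorem 3.** *Let $M\ge2$ and $0\le r\le M$. At least $2^{2^M}$ difference sets in $\mathbb Z_4^r\times\mathbb Z_2^{2(M-r)}$ belong to nontrivial pairs. At least $2^{2^M-4M^2-2M}$ of them are inequivalent under translations and automorphisms.*

This explains why $\mathbb Z_4^2$ has pairs, and corrects the report about $\mathbb Z_4\times\mathbb Z_2^2$. In Section 6 we also prove a numerical observation of [7] on equi-isoclinicity.

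## 2. Proof of Theorem 1

Schur's lemma is a standard tool for constructing ECTFFs; compare [6]. Here we apply it to $U(d)$ and then remove a tensor factor of dimension $d$.

Put $V=\mathbb C^d$, and realize $V_\mu\subseteq V^{\otimes k}$ as the image of a Young symmetrizer. By Pieri's rule, $V_\mu\otimes V$ contains exactly one copy of $V_\nu$. Let $\Pi$ be the orthogonal projection onto it.

For a $d\times d$ matrix $X$, write $X'=I\otimes X$ on $V_\mu\otimes V$. For $U\in U(d)$, let $T(U)$ be the restriction of $U^{\otimes(k+1)}$ to this space. Then
$$T(U)\Pi=\Pi T(U),\qquad T(U)X'T(U)^*=(UXU^*)'.\tag{3}$$

Let $S$ and $Z$ be the shift and clock matrices, so that $S^d=Z^d=I$ and $ZS=\omega SZ$ with $\omega=e^{2\pi i/d}$. Let $\mathcal B=\{S^iZ^j:0\le i,j<d\}$. If $d=2^M$, instead let $\mathcal B$ consist of the $M$-fold tensor products of the four real matrices obtained for $d=2$. In both cases $\mathcal B$ consists of $d^2$ unitaries that are orthogonal in the trace inner product and commute up to scalars. Set
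$$\Pi_X=X'\,\Pi\,X'^*\qquad(X\in\mathcal B).$$

**Tightness.** Since $\mathcal B$ is an orthogonal basis of unitaries, $\sum_XXYX^*=d\operatorname{Tr}(Y)I$ for all $Y$. Hence $\sum_X\Pi_X=d\,(\operatorname{Tr}_V\Pi)\otimes I$. By (3), the partial trace $\operatorname{Tr}_V\Pi$ commutes with $U(d)$ on $V_\mu$, so it is scalar.

**Equichordality.** By (3), the sesquilinear form $h(X,Y)=\operatorname{Tr}(\Pi X'^*\Pi Y')$ is invariant under conjugation by $U(d)$. This action is irreducible on traceless matrices. So there is a constant $c$ with $h(C,C)=c\operatorname{Tr}(C^*C)$ for all traceless $C$. For distinct $X,Y\in\mathcal B$, the matrix $C=X^*Y$ is a traceless unitary, and therefore
$$\operatorname{Tr}(\Pi_X\Pi_Y)=h(C,C)=cd.$$

**Removing a factor $d$.** By (3), every $\Pi_X$ commutes with every $T(Y)$, $Y\in\mathcal B$. We claim that these $T(Y)$ span a unital $*$-representation of the full $d\times d$ matrix algebra.

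If $d$ is not a power of 2, we have $T(S)^d=T(Z)^d=I$ and $T(Z)T(S)=\omega^{k+1}T(S)T(Z)$. Since $\omega^{k+1}$ is a primitive $d$th root of unity, these are defining relations for $M_d(\mathbb C)$.

If $d=2^M$, then $k+1$ is odd, so $T(-Y)=-T(Y)$. Since $\pm\mathcal B$ is a group, $T|_{\mathcal B}$ extends linearly to a unital $*$-representation of $M_d(\mathbb R)$. Both $V_\mu$ and the unique copy of $V_\nu$ are closed under complex conjugation. So in this case the whole construction is defined over $\mathbb R$.

For $\mathbb F=\mathbb R$ or $\mathbb C$, a unital $*$-representation of $M_d(\mathbb F)$ is isometrically isomorphic to $\mathbb F^d\otimes\mathbb F^m$, with commutant $I\otimes M_m(\mathbb F)$. Here $m=\dim V_\mu$. Thus $\Pi_X=I_d\otimes P_X$, where $P_X$ is a projection on $\mathbb F^m$ of rank $\frac1d\dim V_\nu$. The $P_X$ inherit tightness and equichordality.

For the last assertion, take $\mu=(2)$ or $(1,1)$ and $\nu=(2,1)$. Then $\dim V_\mu=d(d\pm1)/2$ and $\dim V_\nu=d(d^2-1)/3$, which gives (2) when $3\nmid d$. If $3\mid d$, then $(d^2-1)/3$ is not an integer. ∎

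## 3. Reversible difference sets

Write $t_p$ for the largest power of the prime $p$ that divides $t$. The following lemma is essentially known: the sub-difference set method is Ma's [12], and the Diophantine equation in Step 5 was solved by Le and Xiang [11]. We prove the form we need.

**Lemma 4.** *Let $\mathcal D=-\mathcal D$ be a difference set with $1<D<N-1$. Then $N$ is even, the order of $\mathcal D$ is a square $u^2>1$, and $u$ divides $D$ and $N$. Moreover:*

- (i) *If $u$ is even, then $N=4u^2$.*
- (ii) *If $u$ is odd, then every odd prime $p\mid N$ satisfies $N_p\le u_p^2$, $\ N_2\le4u_p$ and $N_2N_p<2u_p^3$.*

*Proof.* **Step 1: divisibility.** Suppose $N$ is odd. For $g\ne0$, exactly $\lambda$ pairs $(x,y)\in\mathcal D^2$ have $x+y=2g$. Swapping $x$ and $y$ shows that this number is odd exactly when $g\in\mathcal D$. So $1_{\mathcal D}$ is constant off $0$, contrary to $1<D<N-1$.

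Thus $N$ is even, and a character of order 2 shows that $n=u^2$. We have $n>1$ because $1<D<N-1$. All character sums are real, so $\chi(\mathcal D)=\pm u$ for $\chi\ne1$. Fourier inversion gives $N1_{\mathcal D}(g)\equiv D\pmod u$ for every $g$, so $u$ divides $D$ and $N$. Since the character sums are rational, $t\mathcal D=\mathcal D$ for every $t$ coprime to $N$.

**Step 2: every odd prime $p\mid N$ divides $u$.** Let $\psi$ be a character of order $p$. The integers $(\chi\psi)(\mathcal D)$ and $\chi(\mathcal D)$ are congruent modulo $p$. If $p\nmid u$, then $u\not\equiv-u\pmod p$. So, apart from its value at $\chi=1$, the function $\chi\mapsto\chi(\mathcal D)$ is constant on cosets of $\langle\psi\rangle$. Hence $1_{\mathcal D}$ is constant off $\ker\psi$, and $\mathcal D$ or its complement lies in $\ker\psi$. This is impossible, because the differences of either set cover $G$.

**Step 3: sub-difference sets.** Write $G=H\times K$, with $|H|$ and $|K|$ coprime and $|K|$ odd. Factor $u=u_Hu_K$ correspondingly. On $H$ define
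$$X(h)=|\mathcal D\cap(h+K)|/u_K,\qquad Y(h)=1_{\mathcal D}(h).$$
Fourier inversion on $H$ shows that $X$ is integer valued. By Step 1, $\mathcal D$ is invariant under $(h,k)\mapsto(h,-k)$, so $X\equiv Y\pmod2$. Hence $|X(h)-X(h')|\ge|Y(h)-Y(h')|$ for all $h,h'$. Squaring, summing and applying Parseval's identity gives
$$\sum_{\chi\ne1}|\hat X(\chi)|^2\ge\sum_{\chi\ne1}|\hat Y(\chi)|^2,$$
where $\hat X(\chi)=\sum_hX(h)\chi(h)$ for $\chi\in\hat H$.

For $\chi\ne1$ we have $|\hat X(\chi)|=u_H$. Also $|K|\hat Y(\chi)=\sum_{\psi\in\hat K}(\chi\psi)(\mathcal D)$ is an odd multiple of $u$. So the algebraic integer $\hat Y(\chi)$ is a nonzero integer multiple of $u_H$. The inequality forces $|\hat Y(\chi)|=u_H$ for all $\chi\ne1$. Thus $\mathcal D\cap H$ is a difference set of order $u_H^2$ in $H$.

Suppose $u_H>1$. By Step 1, this set and its complement in $H$ have sizes $u_H\alpha\le u_H\gamma$, in some order, for integers satisfying
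$$\alpha\gamma=|H|-1,\qquad\alpha+\gamma=|H|/u_H.\tag{4}$$
Thus $\alpha$ and $\gamma$ are odd, and $(\alpha-u_H)(\gamma-u_H)=u_H^2-1$. Both factors are positive, since two negative factors would have product at most $(u_H-1)^2$. Their sum therefore lies between $2u_H$ and $u_H^2$. We obtain
$$u_H<\alpha<2u_H,\qquad 4u_H^2\le|H|\le u_H^2(u_H+2),\qquad \frac{|H|}{u_H}\ \Big|\ \alpha^2-1,\tag{5}$$
where the last statement follows from $\alpha^2-1=\alpha(\alpha+\gamma)-|H|$.

**Step 4: proof of (ii).** Take $|H|=N_2N_p$, so that $u_H=u_p\ge3$ by Step 2. By (5), $N_p/u_p$ divides one of $(\alpha\pm1)/2$, and $N_2$ divides one of $2(\alpha\pm1)$. Since $\alpha+1\le2u_p$, the first two bounds follow. The third follows from $|H|\le u_p^2(u_p+2)$.

**Step 5: proof of (i).** First take $|H|=N_2$. Then $L=\alpha+\gamma$ is a power of 2 dividing $\alpha^2-1$, and $1<\alpha\le L/2$. This forces $\alpha=L/2-1$, and (4) gives $N_2=4u_2^2$.

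Now take $|H|=N_2N_p$ for an odd prime $p\mid N$. By (5), $|H|=4qu_H^2$, where $q=N_p/u_p^2\ge1$ is a power of $p$. Suppose $q>1$. By (4), $x=(\gamma-\alpha)/2$ satisfies
$$x^2-\bigl((2q-1)^2-1\bigr)u_H^2=1.$$
The fundamental solution of this Pell equation is $(2q-1,1)$. So $u_H=w_i$ for some $i$, where
$$w_0=0,\qquad w_1=1,\qquad w_{j+1}=(4q-2)w_j-w_{j-1}.$$
By induction, $w_j\equiv(-1)^{j-1}j\pmod{4q}$. Since $p\mid u_H$, we get $p\mid i$, and hence $w_p\mid u_H$.

Writing $p=2s+1$, we have the Lucas identity $w_p=w_{s+1}^2-w_s^2$. So $w_{s+1}+w_s$ divides $u_H$. This number exceeds 1 and is congruent to $\pm1$ modulo $4q$. That is impossible, because the only primes dividing $u_H$ are 2 and $p$. Hence $q=1$ for every $p$, and $N=4u^2$. ∎

If $-\mathcal D$ is merely a translate of $\mathcal D$, then $x\mapsto-x$ permutes the translates. Their incidence matrix is invertible, so this map fixes as many translates as points. Thus some translate of $\mathcal D$ equals its negative, and Lemma 4 applies to it.

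## 4. Proof of Theorem 2

By (1), $2\le D,E\le N-2$. The rational number $A$ is an eigenvalue of $\Phi^*\Phi$, whose entries are algebraic integers. So $A$ is an integer, and
$$N-1\ \mid\ (N-D)(N-E).\tag{6}$$

Clearly (d) implies (a). Also (a) implies (b), since then $(D-1)+(E-1)=N-2$.

### (b) implies (a)

Let $q=(N-1)_p>1$. Since $N-1$ divides $D(D-1)$ and $E(E-1)$, each of $D$ and $E$ is $0$ or $1$ modulo $q$. They are not both $0$ by (6), and not both $1$ by (b). Hence $D+E\equiv1\pmod{N-1}$. As $4\le D+E\le N$, we get $D+E=N$.

### (a) implies (c) and (d)

Both sets now have order $n=DE/(N-1)$, and $A=N-n$. Put $\beta=n/N$ and $\mathcal E(g)=\sum_{\chi\in\mathcal E}\chi(g)$.

On $\mathbb C^G$, let $P_B$ be multiplication by $1_B$. Let $F$ be the orthogonal projection onto the span of the characters outside $\mathcal E$, so that
$$F(x,y)=\delta_{xy}-\mathcal E(x-y)/N.$$
It has rank $D$, diagonal entries $D/N$, and off-diagonal entries of modulus $\sqrt n/N$.

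**Step 1: a Hecke relation.** For every translate $B$ of $\mathcal D$,
$$P_BFP_B-\beta P_B=FP_BF-\beta F.\tag{7}$$

Indeed, the compression of $I-F$ to $\mathbb C^B$ has matrix $\Phi\Phi^*/N$, with eigenvalues in $\{0,1-\beta\}$. So $P_BFP_B$ has $D$ nonzero eigenvalues, each equal to $1$ or $\beta$. The operator $FP_BF$ has the same nonzero eigenvalues. Their eigenvectors span the range of $F$, because $F$ has rank $D$. For both operators, the 1-eigenspace is the intersection of the ranges of $P_B$ and $F$. So both sides of (7) equal $1-\beta$ times the projection onto this intersection.

**Step 2: triple intersections.** This step parallels the theory of two-valued spin models [2, 4]. Fix distinct $x,y,z$, and let $t$ be the number of translates of $\mathcal D$ containing all three. The $D$ translates containing $z$ satisfy
$$\sum_{B\ni z}P_B=\lambda I+nP_{\{z\}}.$$
Summing the $(x,y)$ entry of (7) over them gives
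$$\theta(z):=n\,\frac{F(x,z)F(z,y)}{F(x,y)}=t+\beta D-\lambda.\tag{8}$$
Thus $\theta(z)$ is rational, of modulus $n^{3/2}/N$. So $n=u^2$ for an integer $u$, and $\theta(z)=\pm u^3/N$.

From $F^2=F$ we get $\sum_{z\ne x,y}\theta(z)=n(N-2D)/N$. This has modulus less than $(N-2)u^3/N$, so both signs occur. By (8) the two values differ by an integer. Therefore
$$N\mid2u^3.\tag{9}$$

By (8), $\mathcal E(g)\mathcal E(h)/\mathcal E(g+h)$ is real whenever $g,h,g+h\ne0$. It is trivially real in the other cases. So $\psi(g)=\mathcal E(g)/\overline{\mathcal E(g)}$ is a character. Linear independence of characters now gives $\mathcal E=\psi\mathcal E^{-1}$. By symmetry $\mathcal D$ is a translate of $-\mathcal D$, which proves (c).

This last argument used only that the triple products $\mathcal E(x-z)\mathcal E(z-y)\mathcal E(y-x)$ are real. It therefore also shows that (c) holds for any nontrivial pair whose two harmonic frames are real.

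**Step 3: Hadamard parameters.** Translate so that $\mathcal D=-\mathcal D$. If $u$ were odd, then (9) would give $N_2\le2$, and Lemma 4(ii) would give $N\le2u^2$. This contradicts $n\le N^2/(4(N-1))<N/2$. So $u$ is even, and Lemma 4(i) gives $N=4u^2$. Consequently
$$\beta=\tfrac14,\qquad(N-2D)^2=N^2-4n(N-1)=N.$$

For any projections $P$ and $F$, the involutions $s=2P-I$ and $s'=2F-I$ satisfy
$$ss's-s'ss'=8(PFP-FPF)-2(P-F).\tag{10}$$
So (7) with $\beta=\frac14$ is exactly the braid relation for $2P_B-I$ and $2F-I$.

**Step 4: no odd prime divides $N$.** Let $p=2k+1$ be prime. Following Jones's construction for spin models [10], we define operators on the $N^k$-dimensional space of functions of $(x_1,\dots,x_k)\in G^k$. Put $x_0=0$. For $1\le i\le k$:

- $s_{2i-1}$ is multiplication by $2\cdot1_{\mathcal D}(x_i-x_{i-1})-1$;
- $s_{2i}$ is $2F-I$ acting in the variable $x_i$.

These are involutions, and $s_j$ commutes with $s_l$ when $|j-l|\ge2$. When all variables except $x_i$ are fixed, each of $s_{2i\pm1}$ becomes $2P_B-I$ for a translate $B$ of $\mathcal D$. So neighbouring operators satisfy the braid relation. We thus have a representation of the symmetric group $S_p$. The element $\sigma=s_1\cdots s_{p-1}$ represents a $p$-cycle, so $\sigma^p=I$.

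Let $\operatorname{tr}=N^{-k}\operatorname{Tr}$ and $\varepsilon=(2D-N)/N$, so that $\varepsilon^2=1/N$. We claim that
$$\operatorname{tr}(s_1\cdots s_j)=\varepsilon\operatorname{tr}(s_1\cdots s_{j-1}).$$
If $j=2i-1$, then $s_1\cdots s_{j-1}$ does not involve $x_i$, and the average of the multiplier $s_j$ over $x_i$ is $\varepsilon$. If $j=2i$, then $s_1\cdots s_{j-1}$ is block diagonal with respect to $x_i$, and $2F-I$ has constant diagonal $\varepsilon$. This proves the claim. Hence
$$\operatorname{Tr}\sigma=N^k\varepsilon^{2k}=1.$$

On the other hand, $\operatorname{Tr}\sigma$ is a sum of $N^k$ roots of unity of order dividing $p$. Reducing modulo $1-e^{2\pi i/p}$ gives $N^k\equiv1\pmod p$. So $p\nmid N$.

The square $N$ is therefore $4^M$ for some $M$, and $\{D,E\}=\{(N\pm\sqrt N)/2\}$. Nontriviality gives $M\ge2$. This proves (d).

### (c) implies (a)

Apply Lemma 4 to both sets, and call their orders $u^2$ and $v^2$. Write
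$$D=ua,\quad N-D=ua',\qquad E=vb,\quad N-E=vb'.$$
Then $aa'=bb'=N-1$. Since $uv$ is coprime to $N-1$, (6) gives $a'b'=m(N-1)$ for a positive integer $m$. Thus $a'=mb$ and $b'=ma$, and
$$N/u=a+mb,\qquad N/v=b+ma,\qquad muv=N-A<N.$$
If $m=1$, then $u=v$ and $D+E=u(a+b)=N$, as required.

Suppose $m>1$. Then $u\ne v$. Otherwise $a=b$ would divide both $N$ and $N-1$, so $D=u$, whereas $u^2=D-\lambda\le D$ and $u>1$.

Put $c=\gcd(u,v)$ and $l=\operatorname{lcm}(u,v)$. The integer $N/l$ divides $mN/v-N/u=(m^2-1)a$ and is coprime to $a$. Hence $N/l<m^2<N^2/(cl)^2$, which gives
$$c^2l<N.\tag{11}$$
We reach a contradiction in each parity case.

*Both $u$ and $v$ are even.* Lemma 4(i) gives $u=v$.

*Both are odd.* For each odd prime $p\mid N$, Lemma 4(ii) gives $N_2N_p<2c_p^3$. Since $N_2\ge2$, this implies $N_p<c_p^2l_p$. For a prime with $u_p\ne v_p$ we have $l_p\ge3c_p$, so even $N_2N_p<c_p^2l_p$. Multiplying these bounds gives $N<c^2l$, contrary to (11).

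*One is odd and one is even,* say $u$ is odd and $v$ is even. Then $N=4v^2$, and $v_p^2=N_p\le u_p^2$ for odd $p$. So $c=v/v_2$ and $l=uv_2$, and (11) says $u<4v_2$. For a prime $p\mid u$, Lemma 4(ii) gives $v_2^2\le u_p\le u$. Hence $v_2=2$ and $u=p\in\{5,7\}$. Then $N_2N_p\ge16p^2>2p^3$, contrary to Lemma 4(ii). ∎

## 5. Proof of Theorem 3

We use functions of Maiorana–McFarland type (cf. [13]) and show that they satisfy the braid relation.

Write $G=G_1\times\dots\times G_M$ with $|G_i|=4$. Choose $h_i\in G_i$ of order 2 and put $H=\langle h_1,\dots,h_M\rangle$. Let $\bar x$ be the image of $x$ in $G/H=\mathbb F_2^M$. Define
$$\phi(x)=(-1)^{\#\{i\,:\,x_i\ne0\}},\qquad\kappa=(-2)^M.$$
Then $\phi$ is even, and
$$\phi(x+h_i)=-(-1)^{\bar x_i}\phi(x),\tag{12}$$
$$\sum_{w\in G}\phi(x-w)\phi(w)\phi(w-y)=\kappa\,\phi(x)\phi(x-y)\phi(y).\tag{13}$$
Both sides of (13) factor over the coordinates, so it suffices to check it for $M=1$. There both sides equal $2$ if $0,x,y$ are distinct, and $-2$ otherwise.

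Let $\mathbf 1=(1,\dots,1)$. For an arbitrary function $c:\mathbb F_2^M\to\{\pm1\}$, set
$$f(x)=\phi(x)c(\bar x),\qquad g(x)=\phi(x)c(\bar x+\mathbf 1).$$
By (12), the terms in (13) cancel on every coset of $H$ except the one with $\bar w=\bar x+\bar y+\mathbf 1$. On that coset,
$$c(\bar x+\bar w+\mathbf 1)\,c(\bar w)\,c(\bar w+\bar y+\mathbf 1)=c(\bar y)\,c(\bar x+\bar y+\mathbf 1)\,c(\bar x).$$
Therefore
$$\sum_wg(x-w)f(w)g(w-y)=\kappa\,f(x)g(x-y)f(y).\tag{14}$$

By (12), the restrictions of $f$ to the cosets of $H$ are, up to sign, the $2^M$ distinct characters of $H$. So exactly one coset contributes to each Fourier coefficient of $f$, and every coefficient has modulus $2^M$. The same holds for $g$.

Let $U$ be multiplication by $f$, and let $W(x,y)=g(x-y)/\kappa$. Both are real symmetric unitary matrices, hence involutions, and (14) says $WUW=UWU$. Put
$$\mathcal D=\{x:f(x)=1\},\qquad\mathcal E=\{\chi:W\chi=-\chi\},$$
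and let $P=(I+U)/2$, $F=(I+W)/2$ and $Q=I-F$.

The set $\mathcal D$ is a difference set because $|\hat f|$ is constant. The set $\mathcal E$ is a difference set because $\mathcal E(x-y)=NQ(x,y)$ has constant modulus for $x\ne y$. Since $|\operatorname{Tr}U|=|\operatorname{Tr}W|=2^M$, their sizes lie in $\{2^{M-1}(2^M\pm1)\}$.

By (10), $PFP-\frac14P=FPF-\frac14F$. Multiplying on the right by $Q$ gives $PFPQ=\frac14PQ$, that is, $PQPQ=\frac34PQ$. The matrix of $PQ$, from the range of $Q$ to the range of $P$, is $\Phi/\sqrt N$. So $\Phi\Phi^*\Phi=\frac34N\Phi$, and $(\mathcal D,\mathcal E)$ is a nontrivial pair.

The $2^{2^M}$ choices of $c$ give distinct sets $\mathcal D$. The group has $2^{2M}$ translations and at most $|G|^{2M}=2^{4M^2}$ automorphisms, which gives the second count. ∎

**A direct check for order 16.** Let $G=G_1\times G_2$ with $|G_i|=4$, for instance $\mathbb Z_4\times\mathbb Z_2^2$. Take the six elements with exactly one nonzero coordinate, and the ten characters that are trivial on both factors or on neither. These are difference sets. The function $1_{G_1\times0}-1_{0\times G_2}$ is supported on the six elements and is orthogonal to the ten characters. So the ten restricted characters lie in a 5-dimensional space. Their coherence $1/3$ meets the Welch bound there, so they form a tight frame for their span.

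## 6. The orthogonal complements

Numerical experiments in [7, Section 4] indicated that, for $M\ge3$, the orthogonal complements of the subspaces constructed there are not equi-isoclinic in general. In fact they never are.

**Proposition 5.** *Consider a pair satisfying Theorem 2(d), with $d=2^M$, and its ECTFF in dimension $d(d\pm1)/2$. The orthogonal complements of any two of its subspaces meet in dimension $(d\pm2)(d\pm4)/24$. In particular, they are not equi-isoclinic if $M\ge3$.*

*Proof.* By symmetry, assume the dimension is $E$, and use the notation of Section 4. The ECTFF may be identified with the subspaces $(I-F)\mathbb C^B$ of $\ker F$, where $B$ ranges over the translates of $\mathcal D$. Their complements are $\ker F\cap\ker P_B$.

For $B\ne B'$, the intersection of two complements is the common fixed space of
$$r_1=I-2P_B,\qquad r_2=I-2F,\qquad r_3=I-2P_{B'}.$$
By (7) and (10), these involutions define a representation of $S_4$. The elements $I,\ r_1,\ r_1r_2,\ r_1r_3,\ r_1r_3r_2$ represent its conjugacy classes, of sizes $1,6,8,3,6$. We have $\operatorname{Tr}(r_1r_3)=N-4n=0$, and $r_2$ has constant diagonal $\pm1/d$. So the five traces are $d^2,\pm d,1,0,0$. The fixed space therefore has dimension $(d^2\pm6d+8)/24$.

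This is positive for $d\ge8$. The complements are distinct, since they are proper nonzero subspaces forming an ECTFF, and distinct isoclinic subspaces meet trivially. ∎
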